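\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype,cite,enumitem}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\mass}{\mathfrak m}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}\ }
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The sharp cap criterion]{The sharp cap criterion for lacunary maximal operators on convex boundaries}
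\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents for which the cap condition of Seeger and Wright characterizes the $L^p$ boundedness of the lacunary maximal operator of a planar convex boundary. They form the closed interval $(\sqrt{13}-1)/2\le p\le3$, which is exactly the range left open by the counterexamples of Cen and Wu. More generally, a finite cap integral of order $q$ implies the strong $L^p$ bound for all convex domains if and only if $q\le3$ and $p\ge\max\{q,(2q+3)/(q+3)\}$. All endpoints are included, and no regularity of the boundary is assumed. The proof rests on an incidence estimate for strips that has no logarithmic loss.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivations}
Consider a bounded open convex set $\Omega\subseteq\R^2$ that contains the origin, and write $\sigma$ for arclength on $\partial\Omega$. The associated lacunary maximal operator is
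\[
 M_\sigma f(x)=\sup_{k\in\Z}\Big|\int_{\partial\Omega}f(x-2^ky)\dd\sigma(y)\Big|.
\]
It is bounded on every $L^p$, $p>1$, for the circle \cite{Calderon}, and more generally whenever $\widehat\sigma$ has power decay \cite{DR}. For flatter boundaries, Seeger and Wright \cite{SW} measured flatness by the lengths of caps. If $\ell^\pm(e)$ are the two supporting lines with normal $e\in S^1$, and $\delta_*>0$ is small and fixed, put
\[
 \begin{split}
 \Lambda_\Omega(e,\delta)&=\max_\pm\sigma\{y:\dist(y,\ell^\pm(e))\le\delta\},\\
 \mathcal C_q(\Omega)&=\sup_{e\in S^1}\int_0^{\delta_*}\Lambda_\Omega(e,\delta)^q\,\frac{\dd\delta}\delta\qquad(q>0).
 \end{split}
\]
The condition $\mathcal C_q(\Omega)<\infty$ becomes weaker as $q$ increases.

\begin{theoremA}[Seeger--Wright {\cite[Theorem~1.2 and (6)]{SW}}]
If $1<p<\infty$ and $M_\sigma$ is bounded on $L^p$, then $\mathcal C_p(\Omega)<\infty$. The converse holds for $p=2$.
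\end{theoremA}

The case $p\ne2$ was raised in \cite{SW} and again in \cite{Problems}.

\begin{problem}[Wright {\cite[Problem~16]{Problems}}]\label{prob:wright}
For $p\ne2$, characterize geometrically the convex boundaries for which $M_\sigma$ is bounded on $L^p$. In particular, is $\mathcal C_p(\Omega)<\infty$ sufficient?
\end{problem}

Let $p_\circ=(\sqrt{13}-1)/2=1.302\ldots$ be the positive root of $p^2+p=3$.

\begin{theoremB}[Cen--Wu {\cite[Theorem~1.1]{CW}}]
If $1<p<p_\circ$ or $3<p<\infty$, there is a smooth strictly convex $\Omega$ with $\mathcal C_p(\Omega)<\infty$ for which $M_\sigma$ is not of restricted weak type $(p,p)$.
\end{theoremB}

Cen and Wu also give a sufficient condition in terms of a logarithmic curvature integral. Their paper does not decide the sufficiency of the cap condition for any $p\in[p_\circ,3]\setminus\{2\}$. We prove it for all these exponents. For every other $p$ we find the weakest cap integral that does suffice.

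\subsection{Main results}
The first theorem solves Problem~\ref{prob:wright} on $[p_\circ,3]$ and answers its second question for every $p$.

\begin{theorem}[The exact range of the cap criterion]\label{thm:criterion}
Let $p_\circ\le p\le3$. For every bounded convex planar domain containing the origin,
\[
 \|M_\sigma\|_{L^p\to L^p}<\infty\quad\Longleftrightarrow\quad\mathcal C_p(\Omega)<\infty.
\]
This statement is false for every other $p\in(1,\infty)$.
\end{theorem}

In view of Theorem~A, it is the diagonal case of the next result. Define
\[
 q(p)=\begin{cases}
 3(p-1)/(2-p),&1<p\le p_\circ,\\
 p,&p_\circ\le p\le3,\\
 3,&3\le p<\infty.
 \end{cases}
\]

\begin{theorem}[The optimal cap exponent]\label{thm:main}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $1<p<\infty$ and $\mathcal C_{q(p)}(\Omega)<\infty$, then $M_\sigma$ is bounded on $L^p(\R^2)$.
\item For each $q>0$ there is one strictly convex $\Omega$ with $\mathcal C_q(\Omega)<\infty$ such that $M_\sigma$ fails restricted weak type $(p,p)$ for every $1<p<\infty$ with $q(p)<q$.
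\end{enumerate}
\end{theorem}

\begin{remark}
For $q\le3$, the finite exponents guaranteed by $\mathcal C_q(\Omega)<\infty$ are thus exactly $p\ge\max\{q,(2q+3)/(q+3)\}$. For $q>3$ there are none. Outside $[p_\circ,3]$ we do not obtain a condition that is both necessary and sufficient for an individual domain. That part of Problem~\ref{prob:wright} remains open.
\end{remark}

The new content is part (i). The test functions in part (ii) are those of \cite{SW,CW}; we only apply them to a simpler, nonsmooth curve.

Our geometric tool is Lemma~\ref{lem:incidence}, a bound of Szemer\'edi--Trotter type \cite{ST} for unions of strips. The closest earlier estimate is due to Chen, Fan, Hu and Ru \cite[Lemma~2.1]{CFHR}, in their work on the Grafakos--Stefanov condition; see also \cite{CFHR3}. It concerns separated directions, carries logarithmic factors, and is proved with one-sided Fourier series. Our proof combines an elementary fact about three strips with a high--low splitting as in Guth, Solomon and Wang \cite{GSW}. Intersections of level sets at two scales, which enter our Lemma~\ref{lem:endpoint}, are also used to reach an endpoint in \cite{CFHR}. The second moment counts below follow the method of C\'ordoba \cite{Cordoba}.

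\subsection{Organization}
Section~\ref{sec:main} decomposes the averages and proves Theorem~\ref{thm:main}. The Fourier, incidence and covering lemmas that it quotes are stated and proved in Section~\ref{sec:aux}.

\subsection{Notation}
Constants in $\lesssim$, $\eqsim$ and $O(\cdot)$ may depend on the exponents, the domain and the cutoffs. Logarithms are to base two. The letters $\lambda$ and $H$ run over integer powers of two. The density of a set $F$ in $Q$ is $|F\cap Q|/|Q|$, and null sets are ignored. We write $M_{\rm HL}$ for the Hardy--Littlewood maximal operator and $\E_k$ for averaging over the dyadic squares of side $2^k$. The Fourier phase is $e^{-2\pi ix\cdot\xi}$.

For a slope $\theta$ and $s\in\Z$, put $I(\theta,\delta)=[\theta-\delta,\theta+\delta]$ and
\[
 \pi_\theta x=x_2-\theta x_1,\qquad
 X_{\theta,s}f(x)=2^{-s-1}\int_{-2^s}^{2^s}f(x+t(1,\theta))\dd t.
\]
A \emph{$(\theta,s)$-segment} is the part of a line of slope $\theta$ lying over a dyadic interval of length $2^s$. These segments partition the plane, and $E_{\theta,s}$ denotes averaging over them. For a frequency $\xi$ we set $\theta_\xi=-\xi_1/\xi_2$.

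\section{Proofs of the main results}\label{sec:main}
\subsection{Decomposition of the averages}\label{sec:setup}
In Theorem~\ref{thm:main}(i), the case $p=2$ is Theorem~A, and $p>3$ follows from $p=3$ by interpolation with $L^\infty$. So fix $1<p\le3$, $p\ne2$, put $q=q(p)\le p$, and assume $\mathcal C_q(\Omega)<\infty$. By positivity we may take
\[
 f=\sum_HH\one_{F_H},
\]
a finite sum with disjoint bounded sets $F_H$.

Cut the boundary into finitely many arcs. After a rotation and a dilation, each is a convex graph $\Gamma(t)=(t,\gamma(t))$ over an interval of length at most one, with $|\gamma'|\le1$ and $|\Gamma|\le1$. We treat one arc and replace arclength by $\mathrm dt$. Let $\nu$ be the image of $\mathrm dt$ under $\gamma'$.

The subarc where $|\gamma'-\theta_0|\le\delta$ lies in a cap of depth $O(\delta)$. The slope of this cap is the point of $[\inf\gamma',\sup\gamma']$ nearest to $\theta_0$, so it does not depend on $\delta$. Hence, uniformly in $\theta_0\in\R$,
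\begin{equation}\label{eq:slope}
 \sum_{j\ge0}\nu(I(\theta_0,2^{-j}))^q\lesssim1,\qquad
 \nu(I(\theta_0,2^{-j}))\lesssim(1+j)^{-1/q}.
\end{equation}
In particular $\nu$ has no atoms. Let $z_\theta$ be the point of the arc with slope $\theta$, and put $\tau_{\theta,k}f=f(\cdot-2^kz_\theta)$. The $k$th average is $\int\tau_{\theta,k}f\dd\nu(\theta)$.

Fix an integer $A\ge2$, large in terms of $p$, and then a large integer $n_0$. Let $\omega_j(\theta)$ be the dyadic interval of length $2^{-j}$ containing $\theta$. For $n\ge0$ define
\[
 j_n(\theta)=\min\{j\ge An:\nu(3\omega_j(\theta))\le2^{-n}\}.
\]
This is nondecreasing in $n$, and
\begin{equation}\label{eq:cluster}
 \nu(I(\theta,2^{-j_n(\theta)}))\le2^{-n}.
\end{equation}
Let $\chi$ be smooth on $\R^2$, equal to one for $|\xi|\le1$ and to zero for $|\xi|\ge2$. Let $\psi$ be smooth and supported in $[-1,1]$, with $\psi(0)=1$. For $n>n_0$ set
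\[
 \begin{split}
 \Delta_{\theta,n}(\xi)&=\chi(2^{-3j_n(\theta)}\xi)-\chi(2^{-3j_{n-1}(\theta)}\xi),\\
 \phi_{\theta,n}(\xi)&=\psi(2^{-An}(\xi_1+\theta\xi_2))\,\Delta_{\theta,n}(\xi).
 \end{split}
\]
Let $T_{\theta,n,k}$ have multiplier $\phi_{\theta,n}(2^k\xi)$. Its kernel $\mathcal K$ satisfies
\begin{equation}\label{eq:kernel}
 \|\mathcal K\|_1\lesssim1,\quad
 \|\nabla\mathcal K\|_1\lesssim2^{3j_n(\theta)-k},\quad
 \int_{|x|>R}|\mathcal K|\lesssim(2^{k-An}/R)^{10}.
\end{equation}
Define
\[
 \begin{split}
 S_{n,k}f&=\int\tau_{\theta,k}X_{\theta,k-An}T_{\theta,n,k}f\dd\nu(\theta),\\
 \mathcal R_{n,k}f&=\int\tau_{\theta,k}\Delta_{\theta,n}(2^kD)f\dd\nu(\theta)-S_{n,k}f.
 \end{split}
\]
As $n\to\infty$, the functions $\int\tau_{\theta,k}\chi(2^{k-3j_n(\theta)}D)f\dd\nu$ converge in $L^p$ to the $k$th average. For $n=n_0$ they are $O(M_{\rm HL}f)$, because $j_{n_0}$ is bounded. Their increments are $(S_{n,k}+\mathcal R_{n,k})f$, and Lemma~\ref{lem:remainder} disposes of $\mathcal R_{n,k}$. It remains to show
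\begin{equation}\label{eq:goal}
 \sum_\lambda\lambda^p\Big|\Big\{\sup_k\Big|\sum_nS_{n,k}f\Big|>C\lambda\Big\}\Big|\lesssim\|f\|_p^p,
\end{equation}
uniformly over finite ranges of $k$ and of $n>n_0$.

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}(i)}{Theorem 1.2(i)} above two}
We dominate each average by counting functions of segments. Two segments are compared directly when a few of them suffice to reach the level $\lambda$. Otherwise we use the incidence estimate.

\begin{proof}[Proof of \eqref{eq:goal} for $2<p\le3$]
Put $f_H=f\one_{\{f>cH\}}$, with $c$ so small that $\|T_{\theta,n,k}(f-f_H)\|_\infty\le H/2$. Lemma~\ref{lem:majorant}, applied to $f_H$, gives majorants $e^H_{\theta,n,k}$ and numbers $\beta_n$. Write $\beta_{n,H}=H^{p-2}\beta_n$ and $\beta_H=\sum_n\beta_{n,H}$. Since $p>2$,
\[
 \sum_H\beta_H\lesssim\sum_HH^{p-2}\|f_H\|_2^2\lesssim\|f\|_p^p.
\]
Below, $P$ runs over all dyadic squares and $2^k$ is the side of $P$. We write $e_\theta=e^H_{\theta,n,k}\one_P$, suppressing the dependence on $(P,n,H)$. For a family $u=(u_\theta)$ with $0\le u_\theta\le e_\theta$, put
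\[
 \begin{split}
 \mu[u,a](x)&=\nu\{\theta:\tau_{\theta,k}X_{\theta,k-An}u_\theta(x)>a\},\\
 \mass[u]&=H^{p-2}2^{-n(p-1)}\int\|u_\theta\|_1\dd\nu.
 \end{split}
\]
Then $\mu[u,a]$ is supported in $5P$, and $\sum_P\mass[e]\le\beta_{n,H}$.

Where $|X_{\theta,k-An}T_{\theta,n,k}f|>H$, Cauchy--Schwarz gives $X_{\theta,k-An}e^H_{\theta,n,k}>H^2/4$. The segment of integration meets at most four squares of side $2^k$. Hence $|S_{n,k}f|$ is at most the sum of $H\mu[e,H^2/16]$ over $H$ and over the squares of this size.

Call $P$ \emph{good} for $\lambda$ if $5P\not\subseteq\{M_{\rm HL}(f^2)>\lambda^2\}$. Set
\[
 h=H/\lambda,\qquad r=2^n/h.
\]
Since $M_{\rm HL}$ is bounded on $L^{p/2}$, it suffices to prove
\begin{equation}\label{eq:local-goal}
 \sum_\lambda\lambda^p\sum_{P\text{ good}}\Big|\Big\{\sum_{n,H}h\,\mu[e,H^2/16]>C\Big\}\Big|\lesssim\sum_H\beta_H.
\end{equation}
We divide the inner sum into finitely many parts, and call a part \emph{acceptable} if it satisfies \eqref{eq:local-goal}. A uniformly bounded part is acceptable. This covers the terms with $h<2^{-n/10}$. Chebyshev's inequality gives
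\begin{equation}\label{eq:cheb}
 \lambda^p\|h\,\mu[u,H^2/32]\|_1\lesssim\lambda^phH^{-2}\int\|u_\theta\|_1\dd\nu=r^{p-1}\mass[u].
\end{equation}
For fixed $(n,H)$, summing in $\lambda$ is the same as summing in $r$. So the terms with $r<4$ are acceptable too.

\step{Splitting by density}
For the other terms, $b_*=\lfloor\frac9{10}\log r\rfloor$ lies in $[1,n]$. For good $P$, Lemma~\ref{lem:majorant}(c) gives
\[
 \alpha_n:=2^n\lambda^{-2}|P|^{-1}\int\|e_\theta\|_1\dd\nu\lesssim1.
\]
A threshold $d>0$ will be chosen below. Call $\theta$ \emph{dense} if $\|e_\theta\|_1>d|P|$. The dense slopes contribute at most
\begin{equation}\label{eq:dense}
 h\,2^{-n}\lambda^2\alpha_n/d
\end{equation}
to $h\mu[e,H^2/16]$. For the other slopes write
\[
 e_\theta=u^1_\theta+\dots+u^{b_*}_\theta+u^\infty_\theta.
\]
Here $u^b_\theta$ is the restriction of $e_\theta$ to the set where $b$ is the least positive index with $\E_{k-An-j_{n-b}(\theta)}e_\theta\le2d$. For dense slopes all pieces are set to zero. The sum $u^1_\theta+\dots+u^b_\theta$ has average at most $2d$ on every dyadic square of side $2^{k-An-j_{n-b}(\theta)}$.

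If we sum over squares that use the same value of $d$, Lemma~\ref{lem:majorant}(a),(b) gives
\begin{equation}\label{eq:pieces}
 \sum_P\mass[u^b]\lesssim2^{-3b/2}\beta_{n,H},\qquad
 r^{p-1}\sum_P\mass[u^\infty]\lesssim r^{-1/4}\beta_{n,H}.
\end{equation}
The second bound uses $\frac9{10}(p-\frac12)\ge p-\frac34$. For fixed $(\lambda,n,H)$ we shall use only $O(\log r)$ values of $d$. By \eqref{eq:cheb}, the terms $h\mu[u^\infty,H^2/32]$ are therefore acceptable. We are left with \eqref{eq:dense} and with $h\mu[u,H^2/32]$, where $u=u^1+\dots+u^{b_*}$.

\step{The range $4\le r\le2^{n/10}$}
Take $d=2^{-3n/2}H^2$. Then \eqref{eq:dense} is $O(r2^{-n/2})$, which has bounded sum. Fix $\lambda,P,r$, so that $h=h_n=2^n/r$ is determined by $n$. Put
\[
 G_{\theta,n}=\{\tau_{\theta,k}X_{\theta,k-An}u_\theta>H^2/32\},\qquad
 Z=\sum_nh_n\int\one_{G_{\theta,n}}\dd\nu.
\]
Expand $Z^2$ over pairs $(\theta,n),(\theta',n')$ with $n\le n'$. Call a pair \emph{near} if $|\theta-\theta'|\le2^{-j_{n'-b_*}(\theta')}$. For fixed $(\theta',n')$, the near pairs have total weight at most $\sum_{n\le n'}h_n2^{b_*-n'}\le2r^{-1/10}$, by \eqref{eq:cluster}. Thus
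\[
 Z^2\le4r^{-1/10}Z+2\Phi,
\]
where $\Phi$ is the contribution of the other pairs.

By \eqref{eq:ruled}, $G_{\theta,n}$ lies in a union of $(\theta,k-An)$-segments of area $O(H^{-2}\|e_\theta\|_1)$. Divide them into $(\theta,k-An')$-segments. If the pair is not near, $\pi_{\theta'}$ maps each of these onto an interval longer than $2^{k-An'-j_{n'-b_*}(\theta')}$. By the density bound following \eqref{eq:ruled}, $G_{\theta',n'}$ occupies a proportion $O(2^{-3n'/2})$ of each. Summing in $n'$, we obtain
\[
 \lambda^p|\{Z>8r^{-1/10}\}|\lesssim r^{1/5}\lambda^p\|\Phi\|_1
 \lesssim\sum_nr^{p-1}2^{-n/2}\mass[e]\le r^{-3}\sum_n\mass[e].
\]
Both $r^{-1/10}$ and $r^{-3}$ are summable over $r$. So this range is acceptable.

\step{The range $r>2^{n/10}$}
For fixed $\lambda,H,P$, define the real number $n_P$ by
\[
 2^{-pn_P}=\sum_n2^{-pn}\alpha_n.
\]
(If the sum vanishes there is nothing to estimate.) Put $v=\min\{n,\lfloor|n-n_P|\rfloor\}$. Let $\bar\alpha=2^{-v}$ if $n<n_P$, and $\bar\alpha=1$ otherwise. In both cases $\alpha_n\lesssim\bar\alpha$. With $\varepsilon=(p-2)/100$, set
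\[
 w=2^{-\varepsilon v}\min\{h,h^{-1}\}^\varepsilon,\qquad
 d=2^{-n}\lambda^2\bar\alpha h/w.
\]
As $P$ varies, $d$ takes $O(n)=O(\log r)$ values. Also $\sum_{n,H}w\lesssim1$, and \eqref{eq:dense} is $O(w)$. Put
\[
 a_b=\frac{H^2}{64b^2},\qquad
 \kappa_b=\frac w{b^2h}+C\Big(2^{b-n}+\frac d{a_b}\Big).
\]
Then $\mu[u,H^2/32]\le\sum_b\mu[u^b,a_b]$. We have $\sum_bh2^{b-n}\lesssim r^{-1/10}$ and $hd/a_b\lesssim n^22^{-n(1-2\varepsilon)}$. There are $O(n^2)$ pairs $(H,b)$ for each $n$, so $\sum_{n,H,b}h\kappa_b\lesssim1$.

It remains to sum the measures of the sets $U=\{\mu[u^b,a_b]>\kappa_b\}$. Apply Lemma~\ref{lem:segments}(a) with $\delta(\theta)=2^{-j_{n-b}(\theta)}$ and $m=2^{b-n}$. It gives
\begin{equation}\label{eq:use-three}
 \begin{split}
 \lambda^p|U|&\lesssim\lambda^p(b^2h/w)^3\,2^{b-n}d\,a_b^{-2}\int\|u^b_\theta\|_1\dd\nu\\
 &\lesssim2^{-n(3-p)}\,b^{10}2^b\,w^{-4}h^{2-p}\,\bar\alpha\,\mass[u^b].
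 \end{split}
\end{equation}
The first factor is at most one because $p\le3$. For fixed $\lambda,H,v,b$ we claim that
\[
 \sum_{n,P}\bar\alpha\,\mass[u^b]\lesssim\min\{2^{-3b/2},2^{-v}\}\beta_H\le2^{-5b/4-v/6}\beta_H.
\]
The bound with $2^{-3b/2}$ follows from \eqref{eq:pieces}. The bound with $2^{-v}$ is clear for the terms with $n<n_P$. For the others, note that $\mass[e]=H^{p-2}\lambda^2|P|2^{-pn}\alpha_n$ and $\alpha_n\lesssim1$. Hence the terms with $n\ge n_P+v$ make up a proportion $O(2^{-v})$ of $\sum_n\mass[e]$. This proves the claim.

Finally, $U$ is empty unless $\kappa_b<1$, which forces $h^{-1}\le b^42^{2\varepsilon v}$. Over these $h$ the sum of $w^{-4}h^{2-p}$ is $O(b^82^{8\varepsilon v})$. So the sum of \eqref{eq:use-three} over all indices is at most a constant times
\[
 \sum_{H,v,b}b^{18}2^{-b/4}2^{(8\varepsilon-1/6)v}\beta_H\lesssim\sum_H\beta_H.\qedhere
\]
\end{proof}

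\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}(i)}{Theorem 1.2(i)} below two}
Here a Calder\'on--Zygmund decomposition removes the translations $\tau_{\theta,k}$. What remains is a question about segments on which a set is dense.

A \emph{$d$-cover} of a set $F$ is a family $\cQ$ of disjoint dyadic squares that covers $F$ and in each of which $F$ has density at most $d$. For $d<1$, the maximal dyadic squares in which $F$ has density greater than $d/4$ form a $d$-cover $\cQ(F,d)$. Its total area is at most $4|F|/d$.

Given a cover $\cQ$, let $2^{\ell(x)}$ be the side of the square containing $x$. Define
\[
 \begin{split}
 F_{\theta,n,s}&=\{x\in F:0\le s-\ell(x)<3j_n(\theta)\},\\
 \cH_{\theta,s}(F,a)&=F\cap\{E_{\theta,s}\one_F>a\},\\
 \cN_n(F,\cQ,a)&=\sum_{s\in\Z}\int|\cH_{\theta,s}(F_{\theta,n,s},a)|\dd\nu(\theta),\\
 \cE_{l,n}(F,\cQ)&=2^{-l(p-1)}\int_0^1\cN_n(F,\cQ,2^{n-l}t)\dd t.
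 \end{split}
\]

\begin{proof}[Proof of \eqref{eq:goal} for $1<p<2$]
In the $n$th term, split $f$ at height $2^n\lambda$. By Chebyshev's inequality and Lemma~\ref{lem:basic}(c),(d), the lower parts contribute at most a constant times
\[
 \sum_HH^{p-2}\sum_{n,k}2^{-n(p-1)}\int\|T_{\theta,n,k}(f\one_{\{f\le H\}})\|_2^2\dd\nu
 \lesssim\sum_HH^{p-2}\|f\one_{\{f\le H\}}\|_2^2.
\]
We substituted $H=2^n\lambda$. The last sum is $O(\|f\|_p^p)$.

The upper part is $\sum_{l>n}2^l\lambda\one_{F_{2^l\lambda}}$. Apply Lemma~\ref{lem:covers} to each $F_H$. For each $(l,n)$ it divides $F_{2^l\lambda}$ into two sets, each with a $2^{-l(p+1)/2}$-cover. Let $(F,\cQ)$ denote either of them; sums over $(l,n)$ will include both. Let $O_\lambda$ be the union of the squares $9Q$ over all these covers. The lemma gives $\sum_\lambda\lambda^p|O_\lambda|\lesssim\|f\|_p^p$.

Put $s=k-An$. We first replace $F$ by $F_{\theta,n,s}$. Consider $Q\in\cQ$ of side $2^\ell$.

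If $s<\ell$, we estimate $\tau_{\theta,k}X_{\theta,s}T_{\theta,n,k}\one_{F\cap Q}$ in $L^1$ off $9Q$. Use the first bound in \eqref{eq:kernel} for $\ell<k<\ell+An$, and the third for $k\le\ell$. The sum over $k$ is $O(n|F\cap Q|)$.

If $s-\ell\ge3j_n(\theta)$, subtract from $\one_{F\cap Q}$ its mean on $Q$. By the second bound in \eqref{eq:kernel}, the part with mean zero contributes $O(|F\cap Q|)$ in $L^1$, after summation in $k$. The means contribute $O(\sum_{l>n}2^l\lambda2^{-l(p+1)/2})=O(\lambda)$ pointwise, where the sum is over both $l$ and $n$.

The $L^1$ errors therefore add to \eqref{eq:goal} at most a constant times
\[
 \sum_\lambda\lambda^{p-1}\sum_{l\ge1}l^22^l\lambda|F_{2^l\lambda}|\lesssim\|f\|_p^p.
\]

The main term is
\[
 Y_k=\sum_n\int\tau_{\theta,k}T_{\theta,n,k}u_{\theta,n,k}\dd\nu,\qquad
 u_{\theta,n,k}=\sum_{l>n}2^l\lambda X_{\theta,s}\one_{F_{\theta,n,s}}.
\]
Split $u_{\theta,n,k}$ at height $2^n\lambda$. Estimate the upper part in $L^1$ and the lower part by Lemma~\ref{lem:basic}(d). With $\Psi(t)=\min\{t,t^2\}$, this gives
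\[
 |\{|Y_k|>\lambda\}|\lesssim\sum_n2^n\iint\Psi\Big(\frac{u_{\theta,n,k}}{2^n\lambda}\Big)\dd x\dd\nu.
\]
The function $\Psi^{1/2}$ is subadditive. So $\Psi(\sum_lt_l)\lesssim\sum_lw_{l,n}\Psi(t_l)$ for the weights of Lemma~\ref{lem:covers}. Also, for $g\ge0$, the function $X_{\theta,s}g$ is at most a sum of three translates of $E_{\theta,s}g$. Finally, for any set $G$ and $c>0$,
\[
 \int\Psi(cE_{\theta,s}\one_G)=c\int_G\min\{1,cE_{\theta,s}\one_G\}=c\int_0^1|\cH_{\theta,s}(G,t/c)|\dd t.
\]
These three facts yield
\[
 \lambda^p\sum_k|\{|Y_k|>\lambda\}|\lesssim\sum_{l,n}(2^l\lambda)^pw_{l,n}\cE_{l,n}(F,\cQ).
\]
By Lemma~\ref{lem:covers}, the sum over $\lambda$ is $O(\sum_HH^p|F_H|)$.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}(ii)}{Theorem 1.2(ii)}}
We bend the edges of lattice polygons of the kind used by Jarn\'ik \cite{Jarnik}. The first test below is a periodic form of the strip test in \cite{SW}. The other two come from \cite{CW}, with a random origin in place of the prescribed phases used there.

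\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
For all large $i$, let $R=R_i=2^{i^2}$ and $J=J_i=\lceil R^{2q}\rceil$. Consider the primitive integer vectors $v$ with
\[
 R\le v_1\le2R,\qquad\tfrac12\,2^{-i}\le v_2/v_1\le\tfrac34\,2^{-i}.
\]
By M\"obius inversion their number is $N\eqsim2^{-i}R^2$. Their slopes are $(2R)^{-2}$-separated. The $i$th block consists of the edges $2^{-i}R^{-3}v$. Each edge has length $R^{-2-o(1)}$, and the block has length $\eqsim4^{-i}=R^{-o(1)}$.

Join the edges of all blocks in order of slope. Replace each edge by the convex parabolic arc with the same endpoints whose slope varies by $2^{-J}$. Close this convex graph by a semicircle. The slope measure of the graph satisfies
\[
 \nu(I(\theta_0,\delta))\lesssim\delta+\sum_{i:\,2^{-i}\eqsim\theta_0}R_i^{-2}\min\{1,2^{J_i}\delta\}.
\]
Since $JR^{-2q}\lesssim1$, the first bound in \eqref{eq:slope} holds. In a cap of depth $\delta$, the points whose tangent makes an angle at least $\sqrt\delta$ with the supporting line have length $O(\sqrt\delta)$. Hence $\mathcal C_q(\Omega)<\infty$.

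We test the $i$th block at the scales $J/4\le k\le J/2$. There the dilated arcs lie within $2^{-J/2}$ of the dilated edges, which is negligible compared with every power of $R$. The dilated edges are integer multiples of the vectors $v$.

Suppose that $E$ is periodic with density $d$, and that these scales give $M_\sigma\one_E\ge a$ on a periodic set of density $\gtrsim1$. Truncating $E$ to large squares shows that the restricted weak norm is $\gtrsim ad^{-1/p}$. We shall also use the second moment bound: if $\eqsim1/\rho$ events have probability $\eqsim\rho$ and pairwise intersections $O(\rho^2)$, then their union has probability $\gtrsim1$.

Write $\|t\|=\dist(t,\Z)$ and $v^\perp=(-v_2,v_1)$. Let $c_v$ be the value of $v^\perp\cdot y$ on the edge parallel to $v$. For any interior origin, $|c_v|\ge1$ once $i$ is large. For $(S,y)$ uniform in $[1,2]\times\R^2/\Z^2$, consider
\[
 G_{v,k}=\{\|v^\perp\cdot y-2^kSc_v\|<\rho\}.
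\]
Each event has probability $2\rho$. Events with different $v$ are independent. If $G_{v,k}$ and $G_{v,k'}$ both occur, then $\|(2^k-2^{k'})Sc_v\|<2\rho$, which confines $S$ to a set of measure $O(\rho)$. So any $\eqsim1/\rho$ of these events cover a set of $y$ of measure $\gtrsim1$, for a suitable $S$. We take $y=Sx$.

\step{One direction}
Fix $v$, and let $\rho=1/J$ and $E=\{\|v^\perp\cdot Sx\|<2\rho\}$. On $G_{v,k}$ a whole arc contributes to the average. The resulting lower bound $R^{-2+2q/p-o(1)}$ is unbounded if $q>p$.

\step{A lattice of discs}
Use all $v$, with $\rho=1/(NJ)$ and $E=\{\dist(Sx,\Z^2)<4\rho/R\}$. On $G_{v,k}$ the dilated edge winds repeatedly around a closed geodesic of length $\eqsim R$ that passes within $\rho/R$ of the origin of the torus. So a proportion $\gtrsim\rho/R^2$ of the arc contributes. Since $\rho/R=R^{-3-2q+o(1)}$, the lower bound is
\[
 R^{-3+(3+2q)(2/p-1)-o(1)}.
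\]
It is unbounded if $p<2$ and $q>3(p-1)/(2-p)$.

\step{A union of stripes}
Let $q>3$ and $E=\bigcup_v\{\|v^\perp\cdot x\|<4RJ^{-1/2}\}$. Its density is $O(R^{3-q})$. Let $z_i$ be a vertex of the block and $o$ the origin. If
\[
 \dist(x-2^k(z_i-o),\Z^2)<J^{-1/2},
\]
the whole block contributes to the $k$th average. Choose $o$ uniformly in a fixed dyadic square inside the domain, and $x$ uniformly in the torus. These events are then pairwise independent in $k$, and each has probability $\pi/J$. So, with probability $\gtrsim1$ in $o$, their union has density $\gtrsim1$ in $x$. By Fatou's lemma one origin works for infinitely many $i$, and we fix it. The lower bound $R^{(q-3)/p-o(1)}$ is unbounded for every $p$.
\end{proof}

\section{Proofs of the auxiliary estimates}\label{sec:aux}
We keep the assumptions and notation of Section~\ref{sec:setup}. One observation is used several times. If $\nu(I(\theta,\delta(\theta)))\le m$ for all $\theta$, then
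\begin{equation}\label{eq:reverse}
 \nu\{\theta:|\theta-\theta_0|\le\delta(\theta)\}\le2m\qquad(\theta_0\in\R).
\end{equation}
Indeed, the interval between $\theta_0$ and any such $\theta$ has measure at most $m$.

\subsection{The Fourier decomposition}
The first lemma expresses the cap condition through the depths $j_n$. Put
\[
 J_n(\theta,\theta_0)=\#\{0\le j<3j_n(\theta):|\theta-\theta_0|\le2^{-j}\}.
\]

\begin{lemma}[Summation and orthogonality]\label{lem:basic}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Uniformly in $\theta_0$,
\[
 \sum_n2^{-nq}j_n(\theta_0)+\sum_n2^{-n(p-1)}\int J_n(\theta,\theta_0)\dd\nu(\theta)\lesssim1.
\]
\item If $\phi_{\theta,n}(2^k\xi)\ne0$ for some $k$, then $|\theta-\theta_\xi|\le2^{-j_{n-1}(\theta)}$. All such $k$ lie among $O(J_n(\theta,\theta_\xi))$ consecutive integers.
\item $\sum_{n,k}2^{-n(p-1)}\int\|T_{\theta,n,k}g\|_2^2\dd\nu\lesssim\|g\|_2^2$.
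\item For each $k$ and arbitrary functions $g_{\theta,n}$,
\[
 \Big\|\sum_n\int T_{\theta,n,k}g_{\theta,n}\dd\nu\Big\|_2^2\lesssim\sum_n2^{-n}\int\|T_{\theta,n,k}g_{\theta,n}\|_2^2\dd\nu.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\zeta_j=\nu(I(\theta_0,2^{2-j}))+2^{-j/A}$. By \eqref{eq:slope}, the sums $\sum_j\zeta_j^q$ and $\sum_j\zeta_j^p$ are bounded. The definition of $j_n$ gives
\begin{equation}\label{eq:zeta}
 j<j_n(\theta)\ \text{ and }\ |\theta-\theta_0|\le2^{-j}\quad\Longrightarrow\quad2^{-n}<\zeta_j.
\end{equation}
Summing first in $n$, for fixed $j$, proves (a).

Suppose $\phi_{\theta,n}(\xi)\ne0$. Then $2^{3j_{n-1}(\theta)}\le|\xi|\le2^{3j_n(\theta)+1}$ and $|\xi_1+\theta\xi_2|\le2^{An}\le|\xi|^{1/2}/10$, since $n>n_0$. Hence $|\xi_2|\ge|\xi|/3$ and
\[
 |\theta-\theta_\xi|\le\tfrac12|\xi|^{-1/2}\le\tfrac12\,2^{-j_{n-1}(\theta)}.
\]
In particular $1\le|\xi|\le\min\{2^{3j_n(\theta)+1},|\theta-\theta_\xi|^{-2}\}$. This proves (b), and (c) follows from (a), (b) and Plancherel's theorem.

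For (d), fix $\xi$ and let $I=I(\theta_\xi,\frac12|\xi|^{-1/2})$. If $\phi_{\theta,n}(\xi)\ne0$, then $\theta\in I$, and $\nu(I)\le2^{1-n}$ by \eqref{eq:cluster}. For each $\theta$ there are at most two such $n$. Therefore
\[
 \sum_n2^n\nu\{\theta:\phi_{\theta,n}(\xi)\ne0\}\le4.
\]
Now apply Cauchy--Schwarz and Plancherel's theorem.
\end{proof}

Averaging along short tangent segments changes the operator very little.

\begin{lemma}[The remainder]\label{lem:remainder}
If $A$ is large, then $\sum_n\|\sup_k|\mathcal R_{n,k}f|\|_p\lesssim\|f\|_p$.
\end{lemma}

\begin{proof}
The function $G(t)=t^{-1}[1-\psi(t)\sin(2\pi t)/(2\pi t)]$ is bounded and has bounded variation. The multiplier of $\mathcal R_{n,0}$ is
\[
 2^{-An}\int G(2^{-An}\xi\cdot\Gamma'(t))\,\Delta_{\gamma'(t),n}(\xi)\,\big(\xi\cdot\Gamma'(t)\big)e^{-2\pi i\xi\cdot\Gamma(t)}\dd t.
\]
Each set $\{j_n>j\}$ is a union of $O(2^n)$ intervals. For fixed $\xi$, the sequence $\chi(2^{-3j}\xi)$ changes at most twice. So $\Delta_{\theta,n}(\xi)$ has variation $O(2^n)$ in $\theta$. Since $\gamma'$ is monotone, integration by parts bounds the multiplier by $O(2^{n-An})$.

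By Lemma~\ref{lem:basic}(a), the multiplier is supported in $0\le\log|\xi|\lesssim2^{nq}$. Thus $f\mapsto(\mathcal R_{n,k}f)_k$ has norm $O(2^{n+nq/2-An})$ from $L^2$ to $L^2(\ell^2)$. The kernel $\mathcal K$ of $\mathcal R_{n,0}$ satisfies $\int(1+|x|)|\mathcal K|\lesssim1$ and $\|\nabla\mathcal K\|_1\le2^{C2^{nq}}$. Hence the H\"ormander constant of the family is at most a constant times
\[
 \sup_{y\ne0}\sum_k\min\{2^k/|y|,\,1,\,2^{C2^{nq}-k}|y|\}\lesssim2^{nq}.
\]
The vector-valued Calder\'on--Zygmund theorem \cite[Chapter~II]{Stein} gives weak type $(1,1)$ with constant $O(2^{nq})$. The supremum over $k$ is also uniformly bounded on $L^\infty$. Interpolation gives geometric decay in $n$ once $A$ is large.
\end{proof}

\subsection{An incidence estimate for strips}
In this subsection $0<\delta(\theta)\le1$ is measurable and $\nu(I(\theta,\delta(\theta)))\le m$ for all $\theta$. All families are jointly measurable. We say that $B\subseteq\R$ is \emph{$(\rho,L)$-thin} if it has density at most $\rho$ in every interval of length at least $L$.

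Such a set can be thickened. For $\rho<t<1$, let $\mathcal W$ be the family of maximal dyadic intervals in which $B$ has density greater than $t$. They cover $B$, they are shorter than $L$, and $B$ has density at most $2t$ in each. The set $\widetilde B=\bigcup_{W\in\mathcal W}5W$ satisfies
\begin{equation}\label{eq:thicken}
 |\widetilde B|\le5|B|/t,\qquad\widetilde B\text{ is }(C\rho/t,L)\text{-thin}.
\end{equation}
The next proof shows that thickening enlarges the set of rich points by a factor $t^{-2}$, although it enlarges the strips only by $t^{-1}$.

\begin{lemma}[Rich points of thin strips]\label{lem:incidence}
Let $\Sigma$ be a vertical strip of width $L$, and let each $B_\theta$ be $(\rho,\delta(\theta)L)$-thin. Put $\mu(x)=\nu\{\theta:\pi_\theta x\in B_\theta\}$. There is an absolute $C_0$ such that, for $\kappa\ge C_0(m+\rho)$,
\[
 |\{x\in\Sigma:\mu(x)>\kappa\}|\lesssim\kappa^{-3}m\rho L\int|B_\theta|\dd\nu.
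\]
\end{lemma}

\begin{proof}
We may assume $\Sigma=[0,1]\times\R$ and $\kappa<1$. Thicken each $B_\theta$ with $t=C_0\rho/(2\kappa)$, and let $\widetilde\mu$ be the counting function of the sets $\widetilde B_\theta$. Put
\[
 U=\{y\in[-2,3]\times\R:\widetilde\mu(y)\ge\kappa/6\}.
\]

\step{The thickened strips}
Write $\one_{\widetilde B_\theta}=g_\theta+h_\theta$, where $g_\theta$ is a smooth low frequency part and $\widehat h_\theta$ vanishes on $[-1/\delta(\theta),1/\delta(\theta)]$. By \eqref{eq:thicken}, $|g_\theta|\le C\rho/t\le\kappa/12$ if $C_0$ is large. Hence $\widetilde\mu\le2|\int h_\theta\circ\pi_\theta\dd\nu|$ on $U$.

Take a Schwartz function $\varphi$ with $|\varphi|\ge1$ on $[-2,3]$ and $\widehat\varphi$ supported in $[-1,1]$. The Fourier transform of $\varphi(x_1)h_\theta(\pi_\theta x)$ is $\widehat\varphi(\xi_1+\theta\xi_2)\widehat h_\theta(\xi_2)$. It vanishes unless $|\theta-\theta_\xi|\le\delta(\theta)$. So \eqref{eq:reverse}, Cauchy--Schwarz and Plancherel's theorem give
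\begin{equation}\label{eq:highlow}
 \int_U\widetilde\mu^2\lesssim m\int|\widetilde B_\theta|\dd\nu\lesssim\frac mt\int|B_\theta|\dd\nu.
\end{equation}

\step{Three strips}
Fix $x\in\Sigma$ with $\mu=\mu(x)>\kappa$, and let $\Theta=\{\theta:\pi_\theta x\in B_\theta\}$. For $\theta\in\Theta$, let $W_\theta\in\mathcal W_\theta$ contain $\pi_\theta x$. Put
\[
 \Pi_{\theta,\theta'}=\pi_\theta^{-1}W_\theta\cap\pi_{\theta'}^{-1}W_{\theta'}.
\]
Take three distinct slopes in $\Theta$ and consider the functionals $\pi_\theta/|W_\theta|$. Label the slopes so that the pair $\theta,\theta'$ has the largest absolute determinant. By Cramer's rule, the third functional is a combination of these two with coefficients in $[-1,1]$. Therefore
\begin{equation}\label{eq:three}
 \Pi_{\theta,\theta'}\subseteq\pi_{\theta''}^{-1}(5W_{\theta''}).
\end{equation}
By symmetry, the ordered triples satisfying \eqref{eq:three} have measure at least $\mu^3/3$. So there is a set of pairs of measure at least $\mu^2/6$, for each of which \eqref{eq:three} holds on a set of $\theta''$ of measure at least $\mu/6$.

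Discard the pairs with $|\theta-\theta'|\le\max\{\delta(\theta),\delta(\theta')\}$. They have measure at most $2m\mu\le\mu^2/12$. For a remaining pair, every $y\in\Pi_{\theta,\theta'}$ has $|y_1-x_1|\le2$. We conclude that $\Pi_{\theta,\theta'}\subseteq U$ for a set of pairs of measure at least $\kappa^2/12$.

Now fix $(\theta,\theta')$ and let $x$ vary. The parallelograms $\Pi_{\theta,\theta'}$ are equal or disjoint. In each of them, $\pi_\theta^{-1}B_\theta\cap\pi_{\theta'}^{-1}B_{\theta'}$ has density at most $4t^2$. So the points $x$ that select this pair have measure at most
\[
 4t^2\,|U\cap\pi_\theta^{-1}\widetilde B_\theta\cap\pi_{\theta'}^{-1}\widetilde B_{\theta'}|.
\]
Integrating over pairs gives $\kappa^2|\Sigma\cap\{\mu>\kappa\}|\le48t^2\int_U\widetilde\mu^2$. The lemma follows from \eqref{eq:highlow}.
\end{proof}

To pass from strips to segments, let $u\ge0$ and $a>0$, and let $I$ be an interval of length $2^s$. Put $B=\{b:\int_{3I}u(t,b+\theta t)\dd t>2^sa\}$. Then
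\begin{equation}\label{eq:ruled}
 \{X_{\theta,s}u>a\}\cap(I\times\R)\subseteq\pi_\theta^{-1}B,\qquad
 2^s|B|\le\frac1a\int_{3I\times\R}u.
\end{equation}
Suppose also that $u$ has average at most $d$ on every square of some grid of side $\delta2^s$, where $\delta\le1$. Then $B$ is $(Cd/a,\delta2^s)$-thin. Indeed, if $W$ is an interval with $|W|\ge\delta2^s$, the grid squares meeting $(3I\times\R)\cap\pi_\theta^{-1}W$ have total area $O(2^s|W|)$.

\begin{lemma}[Incidences with segments]\label{lem:segments}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that each $u_\theta\ge0$ has average at most $d$ on the squares of some grid of side $\delta(\theta)2^s$. For $\kappa\ge C(m+d/a)$,
\[
 |\{x:\nu\{\theta:X_{\theta,s}u_\theta(x)>a\}>\kappa\}|\lesssim\kappa^{-3}m\,d\,a^{-2}\int\|u_\theta\|_1\dd\nu.
\]
\item Suppose that $\delta(\theta)=2^{-j}$ is constant, and that $F$ has density at most $d\le m$ in every dyadic square of side $2^{s-j}$. Then
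\[
 \int|\cH_{\theta,s}(F,a)|\dd\nu\lesssim\Big(m+\frac{\sqrt{dm}}a\Big)|F|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{eq:ruled} and Lemma~\ref{lem:incidence} on each dyadic $I$, and sum. For (b), let $Y$ be the left side and $u_\theta$ the indicator of $\cH_{\theta,s}(F,a)$. On this set $X_{\theta,s}u_\theta>a/2$. Integrating the bound in (a) over levels above $\kappa$ gives
\[
 Y\le\int_F\nu\{\theta:X_{\theta,s}u_\theta(x)>a/2\}\dd x\le\kappa|F|+C\kappa^{-2}m\,d\,a^{-2}Y.
\]
Take $\kappa$ to be a large multiple of $m+\sqrt{dm}/a$ and absorb the last term.
\end{proof}

\subsection{Monotone majorants}
Above two we need to know that the local density of the energy can double at only a few scales. Running maxima make this a telescoping estimate.

\begin{lemma}[Majorants with few density jumps]\label{lem:majorant}
Let $2<p\le3$ and $g\in L^2$. There are functions $e_{\theta,n,k}\ge|T_{\theta,n,k}g|^2$ and numbers $\beta_n$, with $\sum_n\beta_n\lesssim\|g\|_2^2$, that have the following properties.
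\begin{enumerate}[label=\textup{(\alph*)}]
\item $2^{-n(p-1)}\sum_k\int\|e_{\theta,n,k}\|_1\dd\nu\le\beta_n$.
\item For $d>0$ and $1\le b\le n$, let $V_{\theta,k}$ be the set where $\E_ke_{\theta,n,k}\le d$ and $\E_{k-An-j_{n-b}(\theta)}e_{\theta,n,k}>2d$. Then
\[
 2^{-n(p-1)}\sum_k\int\|e_{\theta,n,k}\one_{V_{\theta,k}}\|_1\dd\nu\lesssim2^{-(p-1/2)b}\beta_n.
\]
\item For every dyadic square $P$ of side $2^k$,
\[
 2^n\int\|e_{\theta,n,k}\one_P\|_1\dd\nu\lesssim|P|\inf_{5P}M_{\rm HL}(|g|^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each $(\theta,n)$, divide $\Z$ into blocks of length
\[
 D_n(\theta)=\Big\lceil\max_{1\le b\le n}2^{(p-1/2)b}\big(An+j_{n-b}(\theta)\big)\Big\rceil.
\]
Let $e_{\theta,n,k}$ be the maximum of $|T_{\theta,n,k'}g|^2$ over $k'\le k$ in the block of $k$. Define
\[
 \beta_n=2^{-n(p-1)}\int D_n(\theta)\sum_{\text{blocks }\mathcal B}\Big\|\max_{k\in\mathcal B}|T_{\theta,n,k}g|\Big\|_2^2\dd\nu.
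\]
Then (a) is immediate.

The function $\sup_k|T_{\theta,n,k}g|$ is dominated by the maximal function of $M_{\rm HL}g$ in the direction $(1,\theta)$. So, for any set $\mathcal B$ of scales,
\begin{equation}\label{eq:blockmax}
 \Big\|\sup_{k\in\mathcal B}|T_{\theta,n,k}g|\Big\|_2^2\lesssim\int_{\{\xi:\ \phi_{\theta,n}(2^k\xi)\ne0\text{ for some }k\in\mathcal B\}}|\widehat g|^2.
\end{equation}
By Lemma~\ref{lem:basic}(b), a frequency $\xi$ occurs for $O(1+J_n(\theta,\theta_\xi)/D_n(\theta))$ blocks. In view of Lemma~\ref{lem:basic}(a), the bound for $\sum_n\beta_n$ reduces to
\[
 \sum_n2^{-n(p-1)}\int_{\{|\theta-\theta_0|\le2^{-j_{n-1}(\theta)}\}}D_n(\theta)\dd\nu\lesssim1.
\]
The domain of integration has measure at most $2^{2-n}$, by \eqref{eq:reverse}. On it, \eqref{eq:zeta} gives $j_{n-b}(\theta)\le L_{n-b}$, where $L_i=\#\{j:\zeta_j>2^{-i}\}$. The left side is thus at most a constant times
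\[
 \sum_n\sum_{1\le b\le n}2^{-np+(p-1/2)b}(n+L_{n-b})\lesssim1+\sum_{i\ge0}2^{-ip}L_i\lesssim1+\sum_j\zeta_j^p\lesssim1.
\]

For (b), fix $\theta$ and $n$. Write $e_k=e_{\theta,n,k}$, $j=An+j_{n-b}(\theta)$ and $\Phi(t)=(t-d)_+$. Jensen's inequality on each square of side $2^k$ gives
\[
 \int_{V_{\theta,k}}e_k\le2\int\big[\Phi(\E_{k-j}e_k)-\Phi(\E_ke_k)\big].
\]
Within a block $e_k$ increases, so
\[
 \int\big[\Phi(\E_ke_{k+j})-\Phi(\E_ke_k)\big]\le\|e_{k+j}\|_1-\|e_k\|_1.
\]
Hence the sum of $\int_{V_{\theta,k}}e_k$ over one residue class modulo $j$ in a block $\mathcal B$ is at most $2\|\max_{k\in\mathcal B}e_k\|_1$. There are $j\le2^{-(p-1/2)b}D_n(\theta)$ classes, which proves (b).

For (c), the contribution of $g\one_{3P}$ is controlled by \eqref{eq:blockmax}, Lemma~\ref{lem:basic}(b) and \eqref{eq:reverse}. Now let $k'\le k$, and consider the part of $g$ at distance $\eqsim2^{k+i}$ from $P$. By \eqref{eq:kernel} and Young's inequality, its image under $T_{\theta,n,k'}$ has $L^2(P)$ norm at most a constant times
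\[
 2^{10(k'-k-An-i)}2^i\Big(|P|\inf_{5P}M_{\rm HL}(|g|^2)\Big)^{1/2}.
\]
Sum over $k'\le k$ and $i\ge0$.
\end{proof}

\subsection{Segments on which a set is dense}
From now on $1<p<2$, and all sets $F$ are bounded. The set $\cH_{\theta,s}(F,a)$ increases with $F$. If $F\subseteq\bigcup_cF^c$ and $\sum_ca_c\le a/2$, then
\begin{equation}\label{eq:subadd}
 |\cH_{\theta,s}(F,a)|\le2\sum_c|\cH_{\theta,s}(F^c,a_c)|.
\end{equation}
Indeed, on a segment where $F$ has density greater than $a$, the sets $F^c$ of density at most $a_c$ cover less than half of $F$. We first treat a single value of $n$.

\begin{lemma}[One cap size]\label{lem:single}
Let $\cQ$ be a $d$-cover of $F$ with $d\le2^{-n}$, and let $0<\vartheta<\min\{1,2q\}$. Then
\[
 \cN_n(F,\cQ,a)\lesssim\Big[2^{n(p-1)}+2^{nq}\Big(\frac{\sqrt{d2^{-n}}}a\Big)^\vartheta\Big]|F|.
\]
\end{lemma}

\begin{proof}
The set $F_{\theta,n,s}$ is covered by the sets
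\[
 F_s^c=\{x\in F:2^c\le s-\ell(x)+1<2^{c+1}\},\qquad0\le c\le c_*,
\]
where $2^{c_*}\eqsim2^{nq}$. We have $\sum_s|F_s^c|=2^c|F|$. By \eqref{eq:slope}, Lemma~\ref{lem:segments}(b) applies to $F_s^c$ with $j=2^c-1$ and $m=C2^{-c/q}$. Combine it with the trivial bound $|F_s^c|$, and use \eqref{eq:subadd} with $a_c=a/(4(c_*-c+1)^2)$. This gives
\[
 \cN_n(F,\cQ,a)\lesssim\sum_{c\le c_*}2^c\big[2^{-c/q}+(\sqrt{d2^{-c/q}}/a_c)^\vartheta\big]|F|.
\]
The first sum is $O(2^{n(p-1)})$ because $q\le p$. The second is dominated by its last term because $\vartheta<2q$.
\end{proof}

When $q=p$, the first term in Lemma~\ref{lem:single} cannot be summed in $n$ as it stands. The next lemma shows that the dense segments through a typical point concentrate around one direction, so that the cap condition sums them.

\begin{lemma}[All cap sizes at one density]\label{lem:diagonal}
Let $0<a<1$. Let $F_n\subseteq F$, and let $\cQ_n$ be a $2^{-n(p+1)/2}$-cover of $F_n$. If $C$ is a sufficiently large constant, then
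\[
 \sum_{n\ge C\log(2/a)}2^{-n(p-1)}\cN_n(F_n,\cQ_n,a)\lesssim|F|.
\]
\end{lemma}

\begin{proof}
We may restrict $n$ to a finite range. Give the triples $\iota=(\theta,n,s)$ the measure $\mathrm d\iota$ equal to $2^{-n(p-1)}\mathrm d\nu(\theta)$ times counting measure. Put
\[
 G_\iota=\cH_{\theta,s}((F_n)_{\theta,n,s},a),\qquad W=\int\one_{G_\iota}\dd\iota.
\]
The sum to be estimated is $\|W\|_1<\infty$.

\step{Two reductions}
Let $G'_\iota$ be the set of $x\in G_\iota$ with $E_{\theta,s'}\one_{G_\iota}(x)\ge a/2$ for all $s'\le s$. The set $G_\iota$ has density greater than $a$ on each $(\theta,s)$-segment that it meets. The removed points lie in disjoint subsegments where its density is below $a/2$. So $|G'_\iota|\ge|G_\iota|/2$.

For $i\ge0$, let $W_{\theta,i}$ be the part of $W$ coming from slopes $\theta'$ with $2^{-i}<|\theta-\theta'|\le2^{1-i}$. Let $M_{\theta,i}$ be the uncentred maximal operator over translates and dilates of
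\[
 \Pi_{\theta,i}=\{y:|y_1|\le1,\ |\pi_\theta y|\le2^{-i}\}.
\]
It has weak type $(1,1)$ uniformly. Put
\[
 O_{\theta,n}=\Big\{\sum_{0\le i<3j_n(\theta)}M_{\theta,i}W_{\theta,i}>a^2\Big\}.
\]
We use the inequality $\|\sum_{i=1}^Ng_i\|_{1,\infty}\lesssim\log(2N)\sum_i\|g_i\|_{1,\infty}$ of Stein and Weiss \cite{StW}. Since $\sum_iW_{\theta,i}\le W$ and $j_n\lesssim2^{np}$, it gives $|O_{\theta,n}|\lesssim na^{-2}\|W\|_1$.

Obtain $G''_\iota$ from $G'_\iota$ by deleting the squares of $\cQ_n$ contained in $O_{\theta,n}$. Each point belongs to $G_\iota$ for $O(2^{np})$ values of $s$. So the total mass deleted is at most a constant times
\[
 \sum_n2^{-n(p-1)}\,2^{np}\,2^{-n(p+1)/2}\,na^{-2}\|W\|_1.
\]
For large $C$ the deleted mass is at most $\|W\|_1/4$. Thus $W''=\int\one_{G''_\iota}\dd\iota$ satisfies $\|W''\|_1\ge\|W\|_1/4$.

\step{The second moment}
Expand $W''(x)^2$ over pairs $\iota=(\theta,n,s)$ and $\iota'=(\theta',n',s')$ with $s\le s'$. Put $j(x)=s-\ell(x)$, where $\ell$ refers to $\cQ_n$. For fixed $x$ and $\iota'$, the triples $\iota$ with $x\in G_\iota$ and $|\theta-\theta'|\le2^{-j(x)}$ have measure $O(1)$, by Lemma~\ref{lem:basic}(a). These pairs contribute $O(\|W\|_1)$ to $\|W''\|_2^2$.

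For the other pairs, fix $\iota$ and a $(\theta,s)$-segment $T$ meeting $G''_\iota$. Choose $x_0\in T\cap G''_\iota$ with $j(x_0)$ maximal, and let $Q\in\cQ_n$ contain $x_0$. Only slopes with $2^{-i}<|\theta-\theta'|\le2^{1-i}$ and $i\le j(x_0)$ occur on $T$. By the first reduction,
\[
 \one_{G''_{\iota'}}\le(2/a)E_{\theta',s}\one_{G_{\iota'}}.
\]
The $(\theta',s)$-segments meeting $T$ fill a fixed proportion of $x_0+2^{s+1}\Pi_{\theta,i}$. This parallelogram contains them and also contains $Q$. Hence the integral over $T$ of all these terms is at most a constant times
\[
 a^{-1}|T|\inf_Q\sum_{i\le j(x_0)}M_{\theta,i}W_{\theta,i}\le a|T|\le|T\cap G_\iota|.
\]
Here $|\cdot|$ denotes length, and we used $Q\not\subseteq O_{\theta,n}$. Integrating over $T$ and $\iota$ gives $O(\|W\|_1)$ again. Since $W''$ is supported in $F$,
\[
 \|W\|_1^2\le16|F|\,\|W''\|_2^2\lesssim|F|\,\|W\|_1.\qedhere
\]
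\end{proof}

\subsection{The lower endpoint}
At $d=2^{-(2q+3)n}$ and $a=2^{-(q+2)n}$, Lemma~\ref{lem:single} gives no gain over the trivial bound. These are the parameters of the lattice of discs. For the strong type bound we show that a given part of $F$ can behave in this way for only a few $n$.

\begin{lemma}[Few critical cap sizes]\label{lem:endpoint}
Fix $C_2\ge1$, and let $n_0$ be sufficiently large. Let $K\ge2$, and let $\mathcal I$ be a set of $O(K)$ integers $n>n_0$ with $n^2\ge K$. Put
\[
 \eta=K^{-C_2},\qquad d_n=\eta^{-1}2^{-(2q+3)n},\qquad a_n=\eta2^{-(q+2)n}.
\]
For every $F$ there are sets $F^{(n)}\subseteq F$, $n\in\mathcal I$, with $\sum_n\one_{F^{(n)}}\lesssim\log K$ and
\[
 \cN_n\big(F\setminus F^{(n)},\cQ(F,d_n),6a_n\big)\lesssim\eta2^{nq}|F|.
\]
\end{lemma}

\begin{proof}
Note that $\eta^{-1}\le n^{2C_2}$ for every $n\in\mathcal I$. Set
\[
 g_n=\lceil\eta2^{nq}\rceil,\qquad m_n=C\eta^{-1/q}2^{-n},\qquad d_n^-=\eta^{4+1/q}2^{-(2q+3)n}.
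\]
By \eqref{eq:slope}, intervals of radius $2^{-g_n}$ have $\nu$-measure at most $m_n$. For $x\in F$, let $Q_n(x)\subseteq Q_n^-(x)$ be the squares of $\cQ(F,d_n)$ and $\cQ(F,d_n^-)$ that contain $x$. Call $x$ \emph{$n$-slow} if the ratio of their sides is at least $2^{g_n}$.

Write $n'\prec n$ if $n'\in\mathcal I$ and $n'\le n-C_3\log K$, where $C_3$ is large. Let $F^{(n)}$ consist of the $n$-slow points that are not $n'$-slow for any $n'\prec n$. These sets have overlap $O(\log K)$.

Fix $n$, and let $2^{\ell(x)}$ be the side of $Q_n(x)$. Choose $C$ with $3j_n\le C2^{nq}$, and put
\[
 F_s=\{x\in F:2g_n\le s-\ell(x)\le C2^{nq}\},
\]
so that $\sum_s|F_s|\lesssim2^{nq}|F|$. We apply \eqref{eq:subadd} to three sets, each with threshold $a_n$.

The points with $0\le s-\ell(x)<2g_n$ contribute $O(g_n|F|)$ in total. The points of $F_s$ that are not $n$-slow have density at most $d_n^-$ in the dyadic squares of side $2^{s-g_n}$. By Lemma~\ref{lem:segments}(b) they contribute $O(\eta|F_s|)$. The remaining points of $F_s\setminus F^{(n)}$ are $n'$-slow for some $n'\prec n$.

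Put $\mu(x)=\nu\{\theta:E_{\theta,s}\one_{F_s}(x)>a_n\}$. We claim that, for each $n'\prec n$,
\begin{equation}\label{eq:twostep}
 |\{x\in F_s:x\text{ is $n'$-slow and }\mu(x)>\eta\}|\lesssim\eta^2|F_s|.
\end{equation}
There are $O(K)=O(\eta^{-1})$ choices of $n'$. So \eqref{eq:twostep} bounds the integral of $\mu$ over the third set by $O(\eta|F_s|)$, which proves the lemma.

We prove \eqref{eq:twostep} in each dyadic vertical strip $\Sigma$ of width $2^s$. Within $\Sigma$ we have $\{E_{\theta,s}\one_{F_s}>a_n\}=\pi_\theta^{-1}B_\theta$. As in \eqref{eq:ruled},
\[
 2^s|B_\theta|\le|F_s\cap\Sigma|/a_n,\qquad B_\theta\text{ is }(\rho,2^{s-g_n})\text{-thin},\qquad\rho=Cd_n/a_n.
\]
Thicken these sets with
\[
 t=(\eta^5d_{n'}^-/m_{n'})^{1/2}\eqsim\eta^{9/2+1/q}2^{-(q+1)n'}.
\]
Since $\rho\eqsim\eta^{-2}2^{-(q+1)n}$, we can choose $C_3$ and $n_0$ so that $\rho/t$, $t$, $m_n$ and $m_{n'}$ are all much smaller than $\eta$, and $d_n\le d_{n'}^-$. The last inequality gives $Q_{n'}^-(x)\subseteq Q_n(x)$. Hence, for $x\in F_s\cap\Sigma$, we have $Q_{n'}^-(x)\subseteq\Sigma$ and $F\cap Q_{n'}^-(x)\subseteq F_s$.

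Let $x\in\Sigma$ lie in the set in \eqref{eq:twostep}. For each slope counted by $\mu(x)$, call the interval of $\mathcal W_\theta$ containing $\pi_\theta x$ \emph{long} if its length is at least the side of $Q_{n'}(x)$, and \emph{short} otherwise. One of the two types occurs on a set of slopes of measure greater than $\eta/2$.

\step{Long intervals}
In this case $\widetilde\mu>\eta/2$ on the whole of $Q_{n'}(x)$, where $\widetilde\mu$ counts the thickened strips. These squares are disjoint, and $F$ has density at most $d_{n'}$ in each. By \eqref{eq:thicken} and Lemma~\ref{lem:incidence}, such points $x$ have measure at most a constant times
\[
 d_{n'}\,\eta^{-3}m_n\,\frac\rho t\,\frac{|F_s\cap\Sigma|}{ta_n}\lesssim\eta^{-16-3/q}2^{-n'}|F_s\cap\Sigma|\lesssim\eta^2|F_s\cap\Sigma|.
\]

\step{Short intervals}
Fix $Q=Q_{n'}^-(x)$, of side $L$. Since $x$ is $n'$-slow, its short intervals have length at most $2^{-g_{n'}}L$. Let $B'_\theta$ be the part of $B_\theta\cap\pi_\theta Q$ covered by intervals of $\mathcal W_\theta$ of at most this length. It is $(6t,2^{-g_{n'}}L)$-thin and has measure $O(tL)$. Apply Lemma~\ref{lem:incidence} in the vertical strip of width $L$ containing $Q$. The points of $Q$ in the present case have measure at most a constant times
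\[
 \eta^{-3}m_{n'}t^2|Q|=\eta^2d_{n'}^-|Q|\le4\eta^2|F\cap Q|.
\]
Summing over the disjoint squares $Q$ completes the proof of \eqref{eq:twostep}.
\end{proof}

\subsection{Choice of the covers}
We can now balance the area of the exceptional set against the main term.

\begin{lemma}[Covers with summable cost]\label{lem:covers}
There are weights $w_{l,n}\ge1$, $l>n>n_0$, with $\sup_n\sum_lw_{l,n}^{-1}<\infty$ and the following property. Every bounded set $F$ has partitions $F=F^1_{l,n}\cup F^2_{l,n}$, and $2^{-l(p+1)/2}$-covers $\cQ^i_{l,n}$ of $F^i_{l,n}$, such that
\[
 \sum_{l,n}\sum_{i=1}^2\Big(2^{-lp}\sum_{Q\in\cQ^i_{l,n}}|Q|+w_{l,n}\cE_{l,n}(F^i_{l,n},\cQ^i_{l,n})\Big)\lesssim|F|.
\]
\end{lemma}

\begin{proof}
Every cover below is a $d$-cover with $d\le l^C2^{-lp}$. This is at most $2^{-l(p+1)/2}$ because $n_0$ is large. We always take
\[
 \cQ^1_{l,n}=\cQ(F^1_{l,n},2^{-lp}/\delta_{l,n}),\qquad0<\delta_{l,n}\le1.
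\]
Its area term is at most $4\delta_{l,n}|F^1_{l,n}|$. Write $\cE^i_{l,n}=\cE_{l,n}(F^i_{l,n},\cQ^i_{l,n})$.

In the integral defining $\cE^1_{l,n}$, put $a=2^{n-l}t$. For fixed $l-n$ and $t$, use Lemma~\ref{lem:diagonal} when $n\ge C\log(2/a)$, and Lemma~\ref{lem:single} for the other $n$. Since $\vartheta<1$, integration in $t$ gives
\begin{equation}\label{eq:combined}
 \cE^1_{l,n}\le\mathcal D_{l,n}+C\delta_{l,n}^{-1/2}\,2^{-l[p-1-\vartheta(1-p/2)]+n(q-3\vartheta/2)}|F^1_{l,n}|.
\end{equation}
Here $\mathcal D_{l,n}$ collects the terms from Lemma~\ref{lem:diagonal} and the first term of Lemma~\ref{lem:single}. Thus
\[
 \sum_{l,n}(l-n)^2\mathcal D_{l,n}\lesssim\sum_{g\ge1}g^22^{-g(p-1)}\int_0^1\log(2^{g+1}/t)\dd t\;|F|\lesssim|F|.
\]

\step{The range $p_\circ<p<2$}
Here $q=p$. Since $p^2+p>3$, we can choose
\[
 \frac2{1+p}<\vartheta<\min\Big\{1,\frac{2(p-1)}{2-p}\Big\}.
\]
Then $p-1-\vartheta(1-p/2)>\max\{0,p-3\vartheta/2\}$. As $n<l$, the power of two in \eqref{eq:combined} is at most $2^{-cl}$ for some $c>0$. Take $F^1_{l,n}=F$, $\delta_{l,n}=l^{-3}$ and $w_{l,n}=(l-n)^2$.

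\step{The range $1<p\le p_\circ$}
Here $p=(2q+3)/(q+3)$ and $q<4/3$. Take
\[
 \vartheta=3q/4,\qquad y=l-(q+3)n,\qquad w_{l,n}=\min\{l-n,1+|y|\}^2.
\]
Let $K_n$ be the largest power of two not exceeding $\min\{n^2,2^{nq}/\int j_n\dd\nu\}$. Lemma~\ref{lem:basic}(a) gives $\sum_nK_n^{-1}<\infty$. So $K_n\ge2$ for $n>n_0$, and each value $K$ is taken $O(K)$ times. The trivial bound $\cN_n(G,\cQ,a)\le3|G|\int j_n\dd\nu$ and \eqref{eq:combined} become
\begin{equation}\label{eq:twosided}
 \begin{split}
 \cE^1_{l,n}&\lesssim K_n^{-1}2^{-(p-1)y}|F^1_{l,n}|,\\
 \cE^1_{l,n}&\le\mathcal D_{l,n}+C\delta_{l,n}^{-1/2}2^{(p-1)y/8}|F^1_{l,n}|.
 \end{split}
\end{equation}

Put $C_1=24/(p-1)$. If $y\ge0$ or $y<-C_1\log K_n$, take $F^1_{l,n}=F$ and $\delta_{l,n}=K_n^{-1}(1+|y|)^{-2}$. Use the first bound in \eqref{eq:twosided} for $y\ge0$, and the second otherwise. Apart from $\mathcal D_{l,n}$, the total cost of these $l$ is $O(K_n^{-1}|F|)$, which is summable in $n$.

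There remain $O(\log K_n)$ values of $l$, those with $-C_1\log K_n\le y<0$. For each $K$, apply Lemma~\ref{lem:endpoint} with $\mathcal I=\{n:K_n=K\}$ and $C_2=2C_1+2$. Take
\[
 F^1_{l,n}=F^{(n)},\qquad\delta_{l,n}=K^{-1/13},\qquad\cQ^2_{l,n}=\cQ(F,d_n).
\]
The geometric mean of the bounds in \eqref{eq:twosided}, with weights $1/9$ and $8/9$, gives
\[
 \cE^1_{l,n}\le\mathcal D_{l,n}+CK^{-1/13}|F^{(n)}|.
\]
By the overlap bound, the first pieces cost $O(K^{-1/13}(\log K)^4|F|)$ in total for each $K$, apart from $\mathcal D_{l,n}$. This is summable over powers of two.

For the second pieces, the area term is at most $4\eta2^{-py}|F|\le4K^{-2}|F|$. Since $y<0$, we have $2^{n-l}t\ge6a_n$ whenever $t\ge6\eta$. Use Lemma~\ref{lem:endpoint} for these $t$ and the trivial bound for the others. This gives
\[
 \cE^2_{l,n}\lesssim\eta2^{-(p-1)y}|F|\le K^{-2}|F|.
\]
The second pieces therefore cost $O(\sum_nK_n^{-2}(\log K_n)^3|F|)=O(|F|)$.
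\end{proof}

\end{document}
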